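# Demazure flags and outer multiplicities in all simply laced types and at all levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estivalez and Moura expressed the outer multiplicities of $V(\Lambda_0)\otimes V(\Lambda)$ as sums of numbers of multipartitions, in type $A_n^{(1)}$ and for $\Lambda$ of level one. We prove a subtraction-free formula of this kind in all types $A_n^{(1)},D_n^{(1)},E_n^{(1)}$ and for $\Lambda$ of any level. It is the limit of a finite formula: every graded multiplicity of a level $\ell+1$ Demazure module in a flag of a level $\ell$ Demazure module is an explicit positive sum of products of $q$-binomial coefficients. For $\ell=1$ the sum has at most one term, which extends the formula of Biswal, Chari, Shereen and Wand to types $D$ and $E$.

## 1. Introduction

Let $\mathfrak g$ be a simply laced simple Lie algebra of rank $n$ with positive roots $\Phi^+$, and let $\hat{\mathfrak g}$ be its affinization. We use the standard notation $\alpha_i,\omega_i,\rho,\theta,P,P^+,Q,Q^+,W,w_0,\widehat W,\hat Q^+$, with $(\alpha,\alpha)=2$ for roots. Affine weights are written $\nu=\bar\nu+\ell\Lambda_0+h\delta$, with $\bar\nu\in P$, level $\ell\in\mathbb Z$ and degree $h\in\mathbb Z$. Thus $|\nu|^2=|\bar\nu|^2+2\ell h$. They form a lattice $\hat P$. On weights, $\le$ is the dominance order.

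For $\lambda\in P^+$ and $\ell\ge1$, let $D(\ell,\lambda,h)$ be the Demazure module with extremal weight $w_0\lambda+\ell\Lambda_0+h\delta$, and put $D(\ell,\lambda)=D(\ell,\lambda,0)$. As a graded $\mathfrak g[t]$-module, $D(\ell,\lambda)$ has a filtration by modules $D(\ell+1,\mu,h)$ [Jo2, Na]. Put
$$[D(\ell,\lambda):D(\ell+1,\mu)]_q=\sum_h[D(\ell,\lambda):D(\ell+1,\mu,h)]\,q^h .$$
For dominant $\Lambda,\xi$ of levels $\ell,\ell+1$, Jakelić and Moura [JM] proved
$$[V(\Lambda_0)\otimes V(\Lambda):V(\xi)]=\sum_{D'\subset V(\xi)}\ \max_{D\subset V(\Lambda)}[D:D'],\tag{1.1}$$
where $D$ and $D'$ run over the $\mathfrak g$-stable Demazure submodules.

### 1.1. Previous results

* The maxima in (1.1) were evaluated for $\ell=1$, in type $A_1$ in [JM] and in type $A_n$ by Estivalez and Moura [EM]. Types $D$, $E$ and higher levels are left open in the introduction of [EM].
* That evaluation rests on the formula of Biswal, Chari, Shereen and Wand [BCSW] for $[D(1,\lambda):D(2,\mu)]_q$ in type $A_n$. They too ask about other types and higher levels.
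* At higher level, explicit flag multiplicities are known for $\mathfrak{sl}_2$ [BCSV, BK], including recent ungraded formulas [Bi, BOZ]. In type $A_n$, Kus and Rappel [KR] give a Pieri rule and recursions.
* In general, outer and flag multiplicities count certain crystal elements [Li, Jo1, LLM], and flag multiplicities satisfy Kato's reciprocity [Ka]. These descriptions do not evaluate the maxima in (1.1) in closed form.
* Other fermionic expressions for the left side of (1.1) exist for particular types or weights; see for example [KKMM, FOW, SS].

### 1.2. New results

We evaluate every term of (1.1), and the flag multiplicities themselves, for all simply laced $\mathfrak g$ and all $\ell$.

**Alcoves.** The hyperplanes $H_{\alpha,j}=\{x:(x,\alpha)=j\}$, for $\alpha\in\Phi^+$ and $j\in\mathbb Z$, cut $\mathbb R\otimes P$ into open alcoves. Let $A$ be the fundamental alcove, and let $A^\pm(x)$ be the alcove containing $x\pm\epsilon\rho$ for small $\epsilon>0$.

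For an alcove $v$ and $x\in v$, let $\alpha{\uparrow}v$ be the reflection of $v$ in $H_{\alpha,\lceil(x,\alpha)\rceil}$. The relations $v\prec\alpha{\uparrow}v$ generate the *generic order*. Lemma 2.2 constructs, for alcoves $v$ and $u$, an element $\gamma(v,u)\in Q$ such that
$$v+\gamma\preceq u\iff\gamma\le\gamma(v,u)\qquad(\gamma\in Q).\tag{1.2}$$

We say that $x\in v$, or $v$ itself, *has a carry at* $\beta\in\Phi^+$ if
$$\lfloor(x,\beta)\rfloor\ne\lfloor(x,\beta')\rfloor+\lfloor(x,\beta'')\rfloor$$
for some decomposition $\beta=\beta'+\beta''$ into positive roots.

**Chains.** Fix $\ell\ge1$ and $\mu\in P^+$, and put
$$b_i=\Big\lfloor\frac{(\mu,\alpha_i)}{\ell+1}\Big\rfloor,\qquad \mathbf b(\mu)=(b_1,\dots,b_n).$$
Choose a minimal gallery $B_0,\dots,B_N$ from $B_0=A^+(\mu/(\ell+1))$ to $B_N=A$, and points $y_r\in B_r$. Let $H_{\beta_r,j_r}$ be the wall between $B_{r-1}$ and $B_r$. The pairs $(\beta_r,j_r)$ list all $(\beta,j)$ with $1\le j\le(\mu,\beta)/(\ell+1)$.

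A *chain* is a sequence $\mathbf z=(\zeta_0,\dots,\zeta_N)$ with $\zeta_0=\mu$ and $\zeta_r=\zeta_{r-1}+m_r\beta_r$, where for each $r$ either $m_r=0$, or
$$0<m_r<\ell,\qquad m_r\equiv j_r-(\zeta_{r-1},\beta_r)\pmod\ell,\qquad \frac{\zeta_{r-1}-y_{r-1}}{\ell}\ \text{ has no carry at }\beta_r .$$
There are at most $2^N$ chains, and they do not depend on the points $y_r$. Put
$$E(\mathbf z)=\frac1\ell\sum_r j_rm_r .$$
Let $\mathcal C(\mu,\lambda)$ be the set of chains with $\zeta_N\in W\lambda+\ell Q$.

**Theorem 1.** For all $\ell\ge1$ and $\lambda,\mu\in P^+$,
$$[D(\ell,\lambda):D(\ell+1,\mu)]_q=q^{\frac{|\lambda|^2-|\mu|^2}{2\ell}}\sum_{\mathbf z\in\mathcal C(\mu,\lambda)}q^{-E(\mathbf z)}\prod_{i=1}^n\begin{bmatrix}a_i(\mathbf z)+b_i\\ b_i\end{bmatrix}_{q^{-1}},$$
where $\sum_i a_i(\mathbf z)\alpha_i=\gamma\big(A^-(\zeta_N/\ell),A^+(\lambda/\ell)\big)$. A binomial with $a_i(\mathbf z)<0$ is zero.

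Multiplying these matrices gives $[D(\ell,\lambda):D(\ell',\mu)]_q$ for every $\ell'>\ell$.

Write $(q)_b=\prod_{j=1}^b(1-q^j)$. Let $p_{\mathbf b}(k)$ be the coefficient of $q^k$ in $\prod_i(q)_{b_i}^{-1}$. It counts $n$-tuples of partitions of total size $k$ whose $i$-th member has parts at most $b_i$. It is zero unless $k\in\mathbb Z_{\ge0}$.

**Theorem 2.** Let $\Lambda$ and $\xi$ be dominant weights of degree $0$ and levels $\ell\ge1$ and $\ell+1$.

(a) As $|\lambda|\to\infty$ in $P^+\cap(W\bar\Lambda+\ell Q)$, we have, coefficientwise,
$$q^{\frac{|\lambda|^2-|\bar\Lambda|^2}{2\ell}}\,[D(\ell,\lambda):D(\ell+1,\mu)]_{q^{-1}}\ \longrightarrow\ \frac{q^{\frac{|\mu|^2-|\bar\Lambda|^2}{2\ell}}}{\prod_i(q)_{b_i}}\sum_{\mathbf z\in\mathcal C(\mu,\bar\Lambda)}q^{E(\mathbf z)} .$$

(b) For every $k\in\mathbb Z$, the multiplicity $[V(\Lambda_0)\otimes V(\Lambda):V(\xi-k\delta)]$ equals
$$\sum_{\mu\in P^+\cap(W\bar\xi+(\ell+1)Q)}\ \sum_{\mathbf z\in\mathcal C(\mu,\bar\Lambda)}p_{\mathbf b(\mu)}\Big(k+\frac{|\mu|^2-|\bar\xi|^2}{2(\ell+1)}-\frac{|\mu|^2-|\bar\Lambda|^2}{2\ell}-E(\mathbf z)\Big).$$

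For $\ell=1$ only the constant chain exists, and we obtain the following.

**Corollary 3.** Let $\mathfrak g$ be of type $A$, $D$ or $E$, and let $\ell=1$.

(a) Put $\mu_1=\mu-2\sum_ib_i\omega_i$. If $\mu\le\lambda$, then
$$[D(1,\lambda):D(2,\mu)]_q=q^{\frac12(\lambda+\mu_1,\lambda-\mu)}\prod_i\begin{bmatrix}(\lambda-\mu,\omega_i)+b_i\\ b_i\end{bmatrix}_q .$$
Otherwise the multiplicity is zero.

(b) With $\Lambda,\xi$ as in Theorem 2 and $\bar\xi-\bar\Lambda\in Q$,
$$[V(\Lambda_0)\otimes V(\Lambda):V(\xi-k\delta)]=\sum_{\mu\in P^+\cap(W\bar\xi+2Q)}p_{\mathbf b(\mu)}\Big(k+\frac{2|\bar\Lambda|^2-|\bar\xi|^2-|\mu|^2}{4}\Big).$$

In type $A$, part (a) is the theorem of [BCSW] and part (b) is the main theorem of [EM].

**Example 1.** Take $\mathfrak{sl}_3$ and $\ell=2$, and write weights in the basis $\omega_1,\omega_2$. For $\mu=(3,1)$ the walls are $H_{\alpha_1,1}$ and $H_{\theta,1}$. The only nonconstant chain is $(\mu,\mu,\mu+\theta)$, with $E=1/2$. It gives the second term of the flag decomposition
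$$D(2,(4,2))=D(3,(4,2))+q^2D(3,(3,1))+q^2D(3,(0,4))+q^4D(3,(2,0)).$$
The other terms come from constant chains. The dimensions are $216=150+30+30+6$.

**Example 2.** In type $E_8$, the set $W\theta+2Q$ consists of the $\mu$ with $|\mu|^2\equiv2\pmod 4$. The branching function of $V(\Lambda_0)^{\otimes2}$ for $\bar\xi=\theta$ is, up to a power of $q$, the Ising character of weight $1/16$ [KW]. Corollary 3 therefore gives
$$\sum_{\mu\in P^+,\ |\mu|^2\equiv2\ (4)}\frac{q^{(|\mu|^2-2)/4}}{\prod_{i=1}^8(q)_{\lfloor(\mu,\alpha_i)/2\rfloor}}=\prod_{m\ge1}(1+q^m).$$

### 1.3. Method and sources

Section 4 expresses a flag multiplicity at any level as a count of *level one* Lakshmibai–Seshadri paths with a fixed final direction. It combines a transposed form of the Pittie–Ram identity [PR] with Littelmann's cancellation argument [Li].

Section 5 writes the generating function of paths with a fixed final direction as a finite product of operators. These operators, defined in Section 3, are periodic versions of the quantum Bruhat operators of [BFP], composed along galleries as in [LP]. The product formula was suggested by the description of level one Demazure slices in [CK] and the alcove walk formula of [OS]. Neither result is used in the proof.

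Section 6 imposes dominance on the product, which leaves exactly the chains.

## 2. Alcoves

The group $\widehat W$ acts linearly on $\mathbb R\otimes\hat P$, and the notation $vy$ always refers to this action. It also acts on $\mathbb R\otimes P$ by the affine maps $x\mapsto\overline{v(\Lambda_0+x)}$. We identify $v\in\widehat W$ with the image of $A$ under this map.

If $\eta$ has level $\ell>0$, then $v^{-1}\eta$ is dominant exactly when $\bar\eta/\ell$ lies in the closure of $v$. For $0\le i\le n$, the alcoves $v$ and $vs_i$ are adjacent, and $vs_i\prec v$ if and only if $\overline{v\alpha_i}\in\Phi^+$.

An *$i$-pair* is a pair $v^-\prec v^+=v^-s_i$. If its wall is $H_{\alpha,j}$, we call $\alpha$ its *root*; then $v^-\alpha_i=j\delta-\alpha$. Write $u*s_i$ for the larger of $u$ and $us_i$ in the generic order.

The generic order is invariant under translations, and it agrees with the Bruhat order after translating far into the dominant chamber ([Lu], [So, §4]). It therefore has the lifting property [BB, Proposition 2.2.7]: for an $i$-pair $v^\pm$ and any alcove $u$,
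$$v^+\preceq u*s_i\iff v^-\preceq u*s_i\iff v^-\preceq u.\tag{2.1}$$

Put $d(v)=\sum_{\alpha\in\Phi^+}\lfloor(x,\alpha)\rfloor$ for $x\in v$. On dominant alcoves, $d$ is the Coxeter length.

**Lemma 2.1.** We have $d(\alpha{\uparrow}v)\ge d(v)+1$, with equality if and only if $v$ has no carry at $\alpha$. In the case of equality, passing from $v$ to $\alpha{\uparrow}v$ does not increase $\lfloor(x,\gamma)\rfloor$ for any simple root $\gamma\ne\alpha$.

*Proof.* Write $\{\cdot\}$ for the fractional part. The reflection sends $x$ to $x+(1-\{(x,\alpha)\})\alpha$. It raises $\lfloor(x,\alpha)\rfloor$ by one and does not affect roots orthogonal to $\alpha$.

The roots $\gamma$ with $(\gamma,\alpha)=1$ come in pairs $\{\gamma,\alpha-\gamma\}$. If $\{(x,\gamma)\}+\{(x,\alpha-\gamma)\}>1$, both integer parts rise by one; otherwise neither changes. A pair with one negative root therefore contributes $0$ to the change in $d$. A pair of positive roots contributes $2$ if it gives a carry, and $0$ otherwise.

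Finally, if $\gamma$ is simple and $(\gamma,\alpha)=1$, then $\alpha-\gamma$ is positive. This gives the last assertion. ∎

**Lemma 2.2.** (a) Let $\lambda\in P$, and let $\lambda_v$ be the unique point of the $\widehat W$-orbit $\lambda+Q$ in the closure of $v$. Then $v\preceq A+\lambda$ if and only if $\lambda_v\le\lambda$.

(b) There is a unique $\gamma(v,u)$ satisfying (1.2). It is computed by
$$\gamma(v,A+\beta)=\beta-\beta_v\quad(\beta\in Q),\qquad \gamma(v^\pm,u*s_i)=\gamma(v^-,u)\quad(v^\pm\text{ an $i$-pair}).$$

*Proof.* (a) Passing from $v$ to $\alpha{\uparrow}v$ adds $0$ or $\alpha$ to $\lambda_v$. This gives one implication. Conversely, $A+\lambda_v$ lies above every hyperplane through $\lambda_v$, so $v\preceq A+\lambda_v$. Also $v'\prec\alpha{\uparrow}\alpha{\uparrow}v'=v'+\alpha$ for every alcove $v'$. Hence $\lambda_v\le\lambda$ implies $v\preceq A+\lambda$.

(b) Every $u$ is reached by an ascending gallery from $A+\beta$, for $\beta\in Q$ sufficiently antidominant. Apply (a) and then (2.1). ∎

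## 3. Operators on alcoves

Let $K=\mathbb Z[\hat P]$. Let $M$ be the $K$-module of formal sums $\sum_vf_v[v]$, with $f_v\in K$, that have only finitely many nonzero terms with $d(v)$ below any given bound.

For $\alpha\in\Phi^+$ and $x\in v$, put
$$\psi(v,\alpha)=v^{-1}\big(\lceil(x,\alpha)\rceil\delta-\alpha\big).$$
This is a positive real root. It is unchanged when $v$ is translated by an element of $Q$, and $\psi(\alpha{\uparrow}v,\alpha)=\delta-\psi(v,\alpha)$. The reflection formula gives
$$j\,\psi(v,\alpha)=(\alpha{\uparrow}v)^{-1}y-v^{-1}y\qquad(y\in H_{\alpha,j}).\tag{3.1}$$

Define $K$-linear operators on $M$ by
$$R_{\alpha,j}[v]=\begin{cases}e^{j\psi(v,\alpha)}[\alpha{\uparrow}v]&\text{if $v$ has no carry at $\alpha$,}\\0&\text{otherwise.}\end{cases}$$
They raise $d$ by one, so $1-R_{\alpha,j}$ is invertible. Since $d(v+\alpha)=d(v)+2(\rho,\alpha)$, we have
$$R_{\alpha,j}^2[v]=e^{j\delta}[v+\alpha]\ \text{ if $\alpha$ is simple},\qquad R_{\alpha,j}^2=0\ \text{ otherwise}.\tag{3.2}$$
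In particular, these squares commute with all the $R_{\beta,k}$.

**Lemma 3.1.** There are operators $\mathcal R_B$, one for each alcove $B$, with $\mathcal R_A=1$ and
$$\mathcal R_{B^-}=\mathcal R_{B^+}(1-R_{\alpha,j})$$
whenever $B^-\prec B^+$ are adjacent across $H_{\alpha,j}$.

*Proof.* Two galleries with the same endpoints differ by backtracking and braid moves. So it suffices to compare the two ascending galleries around a face of codimension two.

Take $y$ in that face. By (3.1), any product of the relevant operators that takes $[v]$ to a nonzero multiple of $[v'']$ has coefficient $e^{v''^{-1}y-v^{-1}y}$. We may therefore replace each $R_{\alpha,j}$ by $R_\alpha:=R_{\alpha,0}$. We must show that $R_\alpha$ and $R_\beta$ commute if $\alpha\perp\beta$, and that
$$(1-R_\alpha)(1-R_\gamma)(1-R_\beta)=(1-R_\beta)(1-R_\gamma)(1-R_\alpha)\quad\text{if }\gamma=\alpha+\beta.\tag{3.3}$$

Consider two upward reflections $v\to r_1v\to r_2r_1v=v''$ in nonparallel hyperplanes, each raising $d$ by one. The group $W'=\langle r_1,r_2\rangle$ has type $A_1\times A_1$ or $A_2$. It contains every reflection of $\widehat W$ that fixes the intersection of the two hyperplanes. Translate so that all alcoves in $W'v$ are dominant.

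A Bruhat interval of length two has exactly two maximal chains [BB, Lemma 2.7.3]. The second chain of $[v,v'']$ gives another factorization of the rotation $r_2r_1$, so its reflections lie in $W'$. Each of its steps raises $d$ by one. Every upward reflection is an odd iterate of some $\alpha{\uparrow}$, so by Lemma 2.1 each step is a single $\alpha{\uparrow}$. Thus there are exactly two routes from $v$ to $v''$.

In type $A_1\times A_1$, the second route uses the same reflections in the opposite order. This proves the commutation.

In type $A_2$, identify the six sectors with the elements of $S_3$, the lowest sector being the identity. Upward reflections increase length in $S_3$, so the two routes are the maximal chains of an interval of length two in $S_3$. In each such interval, exactly one chain avoids the nonsimple reflection $s_\gamma$. Since $s_\alpha s_\beta=s_\gamma s_\alpha=s_\beta s_\gamma$, we obtain the Fomin–Kirillov relations [FK]
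$$R_\alpha R_\beta=R_\gamma R_\alpha+R_\beta R_\gamma,\qquad R_\beta R_\alpha=R_\alpha R_\gamma+R_\gamma R_\beta .$$
They give the quadratic part of (3.3). They also give
$$R_\gamma R_\alpha^2+R_\beta R_\gamma R_\alpha=R_\alpha R_\beta R_\alpha=R_\alpha^2R_\gamma+R_\alpha R_\gamma R_\beta,$$
which yields the cubic part by (3.2). ∎

Whenever $i\in\{0,\dots,n\}$ is fixed, we abbreviate $s=s_i$ and $t=e^{\alpha_i}$. For an alcove $B$ and $y\in B$, define an additive operator on $M$ by
$$S_i^B(f[v])=s(f)\Big(t^{\lceil(y,v\alpha_i)\rceil}[v]+\mathbf 1(vs\prec v)\,(1-t)[vs]\Big).$$
Explicitly, if $v^\pm$ is an $i$-pair with root $\alpha$ and $j<(y,\alpha)<j+1$, then
$$S_i^B[v^-]=t^{-j}[v^-],\qquad S_i^B[v^+]=t^{j+1}[v^+]+(1-t)[v^-].\tag{3.4}$$

**Lemma 3.2.** For every alcove $B$, we have $S_i^A\,\mathcal R_B=\mathcal R_B\,S_i^B$.

*Proof.* Let $B^-\prec B^+$ be adjacent across $H_{\alpha,j}$. Put $R=R_{\alpha,j}$ and $S^\pm=S_i^{B^\pm}$. It suffices to prove
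$$S^+(1-R)=(1-R)S^-$$
on the members of each $i$-pair $v^\pm$.

*Case 1: the pair has root $\alpha$.* Then $R[v^-]=t^j[v^+]$ and $R[v^+]=\varepsilon e^{j\delta}t^{-j}[v^-+\alpha]$, with $\varepsilon\in\{0,1\}$. By (3.4), both sides send
$$[v^-]\mapsto t^{1-j}[v^-]-t[v^+],\qquad [v^+]\mapsto t^{j+1}[v^+]+(1-t)[v^-]-\varepsilon e^{j\delta}[v^-+\alpha].$$

*Case 2: the pair has another root.* Then $\alpha{\uparrow}v^\pm=rv^\pm$ for a single reflection $r$, and $\psi(v^+,\alpha)=s\psi(v^-,\alpha)$. On $[v^\pm]$ and $[rv^\pm]$, the operators $S^+$ and $S^-$ agree. They can be computed using a generic point $y$ of the common facet of $B^\pm$. Write them as $S'+S''$, where $S'$ is the diagonal term.

For $v=v^\pm$ and $\psi=\psi(v,\alpha)$, equation (3.1) gives $(y,rv\alpha_i)=(y,v\alpha_i)+j(\psi,\alpha_i)$. Since $s\psi+(\psi,\alpha_i)\alpha_i=\psi$, the operator $S'$ commutes with $R$ on $[v^\pm]$.

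Suppose $rv^-\prec rv^+$. By Lemma 2.1, $R$ vanishes on both of $[v^\pm]$ or on neither. Then $S''R$ and $RS''$ both kill $[v^-]$, and both send $[v^+]$ to $(1-t)R[v^-]$.

Suppose instead $rv^+\prec rv^-$. Then
$$d(rv^-)-d(v^-)=d(rv^+)-d(v^+)+2\ge3,$$
so $R[v^-]=0$. Also $S''[rv^+]=0$. Hence $S''R$ and $RS''$ both kill $[v^\pm]$. ∎

## 4. Flag multiplicities and level one paths

### 4.1. Demazure characters

Let $D_if=(f-t^{-1}sf)/(1-t^{-1})$ be the Demazure operator on $K$, and let $D_v$ be the product of these along a reduced word for $v$. We have $D_i^2=D_i$ and
$$D_ie^\nu=-(t+\dots+t^r)\,e^\nu\qquad\text{if }(\nu,\alpha_i)=-r-1<0.\tag{4.1}$$

For $\eta$ of positive level, let $\chi_\eta$ be the character of the Demazure module with extremal weight $\eta$. By the Demazure character formula [Ku, Chapter 8], $\chi_\eta=e^\eta$ for dominant $\eta$, and
$$D_i\chi_\eta=\chi_{s_i\eta}\ \text{ if }(\eta,\alpha_i)\ge0,\qquad D_i\chi_\eta=\chi_\eta\ \text{ otherwise}.\tag{4.2}$$

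The exponents $\nu$ of $\chi_\eta-e^\eta$ satisfy $\nu>\eta$ and $|\nu|^2\le|\eta|^2$. For a given $\eta$, only finitely many weights satisfy both conditions. By triangularity, the $\chi_\eta$ of level $\ell$ form a basis of the level $\ell$ part $K_\ell$ of $K$, and $e^\nu$ involves only $\chi_\eta$ with $\eta\ge\nu$. Write $\langle f,\chi_\eta\rangle$ for the coefficient of $\chi_\eta$ in $f$.

### 4.2. Paths

Let $\mathcal A^+$ be the set of dominant alcoves, with the Bruhat order $\le$. The map $u\mapsto u^{-1}\Lambda_0$ is a bijection from $\mathcal A^+$ to $\widehat W\Lambda_0$. For $u\in\mathcal A^+$, we have $u*s_i=us_i$ if $(u^{-1}\Lambda_0,\alpha_i)>0$, and $u*s_i=u$ otherwise. So $*$ is the usual action of the $0$-Hecke monoid on this orbit, and every $u\in\mathcal A^+$ is reached from $A$. Put $\Delta_u=D_{w_0}D_u$. Then $\Delta_uD_i=\Delta_{u*s_i}$.

A *path* means a Lakshmibai–Seshadri path $\pi:[0,1]\to\mathbb R\otimes\hat P$ of shape $\Lambda_0$. Its initial and final directions lie in $\widehat W\Lambda_0$, and we denote the corresponding dominant alcoves by $\iota(\pi)$ and $\kappa(\pi)$. We use the following standard facts from [Li].

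* **(P1)** Always $\pi(1)\le\Lambda_0$. For each $u$, finitely many paths have $\iota(\pi)\le u$. For $u=A$, the only one is the straight path to $\Lambda_0$.
* **(P2)** For each $i$, the paths are partitioned into $i$-strings $\pi_0,\dots,\pi_L$. Here $(\pi_0(1),\alpha_i)=L$, $\pi_r(1)=\pi_0(1)-r\alpha_i$, and $\min_\tau(\pi_r(\tau),\alpha_i)=-r$.
* **(P3)** The path $\pi_{r+1}$ is obtained from $\pi_r$ by applying $s_i$ to the directions on one time interval. This interval runs from the last time when $(\pi_r(\tau),\alpha_i)$ is minimal to the first later time when it exceeds the minimum by one.

These facts and the lifting property of the Bruhat order imply the following, for every $i$-string.

* **(P4)** We have $\kappa(\pi_r)=\kappa(\pi_0)$ for $r<L$, and $\kappa(\pi_L)=\kappa(\pi_0)*s$.
* **(P5)** Put $g_r(u)=\mathbf 1(\iota(\pi_r)\le u)$. Then $g_0\ge g_1=\dots=g_L$, and $g_r(u*s)=g_0(u)$ for all $r$.
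* **(P6)** Let $c\in\mathbb Z_{\ge0}$. The paths $\pi_r$ with $r>c$ agree up to the first time their pairing with $\alpha_i$ is $-c-1$. The translated paths $\pi_r-\pi_r(1)$ with $L-r>c$ agree from the last time their pairing with $\alpha_i$ is $-c-1$.

We call $\nu+\pi$ *dominant* if all its points are dominant.

**Proposition 4.1.** For $u\in\mathcal A^+$ and dominant $\Lambda$,
$$e^{\Lambda_0}\Delta_u(e^\Lambda)=\sum_{\substack{\iota(\pi)\le u\\ \Lambda+\pi\text{ dominant}}}\Delta_{\kappa(\pi)}\big(e^{\Lambda+\pi(1)}\big).$$

*Proof.* We first prove the operator identity
$$e^{\Lambda_0}\Delta_u=\sum_{\iota(\pi)\le u}\Delta_{\kappa(\pi)}\,e^{\pi(1)}.\tag{4.3}$$
It holds for $u=A$, because $e^{\Lambda_0}$ commutes with $D_{w_0}$.

If $(\nu,\alpha_i)=L\ge0$, then $e^\nu D_i=D_ie^{s\nu}+\sum_{r=0}^{L-1}e^{\nu-r\alpha_i}$ as operators. By (P4), every $i$-string therefore satisfies
$$\Delta_{\kappa(\pi_0)}e^{\pi_0(1)}D_i=\sum_{r=0}^L\Delta_{\kappa(\pi_r)}e^{\pi_r(1)},$$
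and this operator is fixed by right multiplication by $D_i$. By (P5), the set $\{\iota\le u\}$ meets a string in nothing, in $\{\pi_0\}$, or in the whole string. Moreover, $\{\iota\le u*s\}$ is the union of the strings it meets. So multiplying (4.3) on the right by $D_i$ gives (4.3) for $u*s$.

Now apply (4.3) to $e^\Lambda$. Suppose $\Lambda+\pi$ is not dominant. By (P2), there is a first time when $(\Lambda+\pi(\tau),\alpha_i)=-1$ for some $i$. Take the least such $i$, and put $c=(\Lambda,\alpha_i)$.

Then $\pi$ belongs to the part $\pi_{c+1},\dots,\pi_L$ of its $i$-string. By (P6), all members of this part select the same time and the same $i$, so these parts partition the nondominant paths. By (P5), all members or none satisfy $\iota\le u$. By (P4) and (4.1), their total contribution is
$$\Delta_{\kappa(\pi_0)}\Big(\sum_{r=c+1}^{L-1}e^{\Lambda+\pi_r(1)}+D_ie^{\Lambda+\pi_L(1)}\Big)=0.\qquad∎$$

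Given $\ell,\lambda,\mu$ and $h\in\mathbb Z$, put
$$\begin{aligned}u&=A^+(\lambda/\ell),&\Lambda&=u^{-1}(\lambda+\ell\Lambda_0),\\ w&=A^+(\mu/(\ell+1)),&\xi&=w^{-1}(\mu+(\ell+1)\Lambda_0+h\delta).\end{aligned}\tag{4.4}$$
Both $\Lambda$ and $\xi$ are dominant.

**Corollary 4.2.** The multiplicity $[D(\ell,\lambda):D(\ell+1,\mu,h)]$ is the number of paths $\pi$ such that $\iota(\pi)\le u$, $\kappa(\pi)=w$, and $\Lambda+\pi$ is dominant with endpoint $\xi$.

*Proof.* The left side of Proposition 4.1 is $e^{\Lambda_0}\operatorname{ch}D(\ell,\lambda)$. A term on the right, with $w'=\kappa(\pi)$ and $\xi'=\Lambda+\pi(1)$, equals $\chi_{w_0w'\xi'}$.

If $(\xi',\alpha_i)=0$, dominance forces the final direction of $\pi$ to pair nonpositively with $\alpha_i$, so $w's_i\prec w'$. Thus $w'$ lies above each of its walls through the point $x=\overline{w'\xi'}/(\ell+1)$ of its closure. This means $w'=A^+(x)$. Consequently $w'\xi'=w\xi$ if and only if $(w',\xi')=(w,\xi)$. The result follows from the linear independence of the $\chi_\eta$. ∎

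## 5. Paths with a fixed final direction

Let $\mathcal G$ be the $K$-module of functions $\mathcal A^+\to K$. Define $S_i:\mathcal G\to\mathcal G$ and $\operatorname{ev}:M\to\mathcal G$ by
$$(S_iG)(u)=t\,s\big(G(u)\big)+(1-t)\,s\big(G(u*s)\big),\qquad \operatorname{ev}\Big(\sum_vf_v[v]\Big)(u)=\sum_{v\preceq u}f_v .$$
By (2.1) and (3.4) with $j=0$, we have $S_i\operatorname{ev}=\operatorname{ev}S_i^A$. Lemma 3.2 then gives
$$S_i\operatorname{ev}\mathcal R_B=\operatorname{ev}\mathcal R_B\,S_i^B.\tag{5.1}$$

For any alcove $w$, define $G_w\in\mathcal G$ by
$$G_w(u)=\sum_{\kappa(\pi)=w,\ \iota(\pi)\le u}e^{-\pi(1)} .$$
In particular, $G_w=0$ when $w$ is not dominant.

**Proposition 5.1.** For every alcove $w$,
$$G_w=\operatorname{ev}\mathcal R_w\big(e^{-w^{-1}\Lambda_0}[w]\big).$$

*Proof.* Call the right side $G'_w$. We show that both families satisfy, for every $i$-pair $w^\pm$,
$$S_i(G_{w^-}+G_{w^+})=G_{w^-}+G_{w^+},\qquad S_iG_{w^+}=G_{w^+}+(1-t)G_{w^-}.\tag{5.2}$$
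Since $K$ is a domain, these relations determine the values of a family at $u*s$ from its values at $u$. It will then suffice to compare the values at $u=A$.

*The relations for $G$.* For an $i$-string, put $f=e^{-\pi_0(1)}$, $Z_r=g_rt^rf$ and $Z=\sum_rZ_r$. By (P5),
$$S_iZ_r=t^{L-r}f\,\big(tg_r+(1-t)g_0\big).$$
Using $g_1=\dots=g_L$, we get
$$S_iZ=Z,\qquad S_iZ_L=Z_L+(1-t)(Z-Z_L).$$
By (P4), the paths with $\kappa\in\{w^-,w^+\}$ form a union of strings. In each of these strings, either every path has $\kappa=w^+$ or only the last one does. Both cases satisfy (5.2), and we sum over the strings.

*The relations for $G'$.* Let $H_{\alpha,j}$ be the wall of $w^\pm$, and put $\nu=(w^-)^{-1}\Lambda_0$. Then $(\nu,\alpha_i)=j$. The vectors defining $G'_{w^\pm}$ are
$$z^-=e^{-\nu}[w^-],\qquad z^+=e^{-\nu}t^j[w^+]=R_{\alpha,j}z^- .$$
By Lemma 3.1,
$$G'_{w^+}=\operatorname{ev}\mathcal R_{w^+}z^+,\qquad G'_{w^-}+G'_{w^+}=\operatorname{ev}\mathcal R_{w^+}z^- .$$
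By (3.4), $S_i^{w^+}z^-=z^-$ and $S_i^{w^+}z^+=tz^++(1-t)z^-$. Now (5.1) gives (5.2).

*The values at $A$.* By (P1), $G_w(A)$ is $e^{-\Lambda_0}$ for $w=A$ and zero otherwise. Clearly $G'_A(A)=e^{-\Lambda_0}$. If $w\ne A$ is dominant, all alcoves occurring in $\mathcal R_w[w]$ have $d>0$, so $G'_w(A)=0$.

Let $w$ be nondominant. Choose a simple root $\alpha$ of $\mathfrak g$ with $\lfloor(x,\alpha)\rfloor=-c<0$ on $w$. A minimal gallery from $w$ to $s_\alpha A$ crosses exactly $c-1$ hyperplanes $H_{\alpha,j}$, all upward. Hence
$$\mathcal R_w=(1-R_{\alpha,0})\,\mathcal R',$$
where $\mathcal R'$ is a product of $c-1$ factors $1-R_{\alpha,j}$ and of factors $(1-R_{\beta,j})^{\pm1}$ with $\beta\ne\alpha$. By Lemma 2.1, every alcove $v$ occurring in $\mathcal R'[w]$ lies in the half-space $(x,\alpha)<0$.

We have $(1-R_{\alpha,0})[v]=[v]-[\alpha{\uparrow}v]$. So it remains to show that $v\preceq A$ implies $\alpha{\uparrow}v\preceq A$ for such $v$. Let $\beta$ be the vertex of $v$ in $Q$; by Lemma 2.2(a), $\beta\le0$. The reflection either fixes $\beta$ or replaces it by $\beta+\alpha$. In the second case $(\beta,\alpha)<0$, so $\alpha$ occurs in $-\beta$ with positive coefficient, and $\beta+\alpha\le0$. In both cases Lemma 2.2(a) gives $\alpha{\uparrow}v\preceq A$. Thus $G'_w(A)=0$. ∎

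## 6. Proof of Theorem 1

Fix the data (4.4), so that $w=B_0$.

### 6.1. A functional that imposes dominance

The alcove $u$ lies above all its walls through $\lambda/\ell$. Hence $u*s_i=u$ whenever $s_i\Lambda=\Lambda$. The $0$-Hecke action therefore defines alcoves $u_\eta\in\mathcal A^+$, for $\eta\in\widehat W\Lambda$, such that
$$u_\Lambda=u,\qquad u_{s_i\eta}=u_\eta*s_i\quad\text{whenever }(\eta,\alpha_i)\ge0 .$$

Call $G\in\mathcal G$ *bounded* if its values lie in $K_\ell$ and all their exponents lie in one finite union of cones $\nu_0+\hat Q^+$. For such $G$, put
$$F(G)=\sum_{\eta\in\widehat W\Lambda}\langle G(u_\eta),\chi_\eta\rangle .$$
By §4.1, only the finitely many $\eta$ with $\nu_0\le\eta\le\Lambda$ for one of these $\nu_0$ can contribute. So $F$ is well defined, and it is additive on pointwise finite sums with a common bound. All infinite sums below are of this kind, by (P1) and because $R_{\beta,j}$ only raises exponents when $j>0$.

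If $\nu$ is dominant and $g:\mathcal A^+\to\mathbb Z$, then $e^\nu=\chi_\nu$, so
$$F(ge^\nu)=\mathbf 1(\nu=\Lambda)\,g(u).\tag{6.1}$$

**Lemma 6.1.** Let $G$ be bounded. Then $F(G)=0$ if, for some $i$, either

(a) $G(v*s)=(1-D_i)G(v)$ for all $v\in\mathcal A^+$, or

(b) $S_iG=tG$.

*Proof.* Assume (a). If $(\eta,\alpha_i)>0$, then (4.2) gives
$$\langle G(u_{s\eta}),\chi_{s\eta}\rangle=\langle(1-D_i)G(u_\eta),\chi_{s\eta}\rangle=-\langle G(u_\eta),\chi_\eta\rangle .$$
So the terms for $\eta$ and $s\eta$ cancel. If $(\eta,\alpha_i)=0$, then $G(u_\eta)=(1-D_i)G(u_\eta)$, which does not involve $\chi_\eta$.

Assume (b). Evaluating at $v*s$ gives $sG(v*s)=tG(v*s)$. Substituting this in the equation at $v$ gives
$$G(v*s)=\frac{G(v)-sG(v)}{1-t}=(1-D_i)G(v),$$
which is (a). ∎

**Lemma 6.2.** $[D(\ell,\lambda):D(\ell+1,\mu,h)]=F(e^\xi G_w)$.

*Proof.* For each path with $\kappa(\pi)=w$, consider its translate $\xi-\pi(1)+\pi$, which ends at $\xi$. By (6.1), the paths with dominant translate contribute exactly the number in Corollary 4.2.

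For any other path, take the last time when the translate has pairing $-1$ with some $\alpha_i$, and take the least such $i$. By (P6), these paths are partitioned into initial parts $\pi_0,\dots,\pi_r$ of strings, where $r=L-(\xi,\alpha_i)-1$. All members of a part have the same $\kappa$, by (P4).

Put $f=e^{\xi-\pi_0(1)}$. By (4.1), the contribution of such a part to $e^\xi G_w$ is
$$g_0f+g_1(t+\dots+t^r)f=g_0f-g_1D_if .$$
By (P5), this satisfies condition (a) of Lemma 6.1, so $F$ kills it. ∎

### 6.2. Evaluation

For a weight $\eta$ of level $\ell$ and an alcove $v$, write $[v;\eta]=e^{v^{-1}\eta}[v]$. Let $v_r(\eta)$ be the alcove containing $(\bar\eta-y_r)/\ell$. Put
$$F_r=F\circ\operatorname{ev}\circ\,\mathcal R_{B_r},\qquad X_r(\eta)=F_r\big([v_r(\eta);\eta]\big).$$
By (5.1) and Lemma 6.1(b), for a finite linear combination $z$ of the $[v;\eta]$,
$$S_i^{B_r}z=tz\quad\Longrightarrow\quad F_r(z)=0.\tag{6.2}$$

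**Step 1: the multiplicity is $X_0(\eta_0)$, where $\eta_0=\mu+\ell\Lambda_0+h\delta$.**

By Lemma 6.2 and Proposition 5.1, the multiplicity is $F_0([w;\eta_0])$. Put $x=\mu/(\ell+1)$. Taking $y_0=x+\epsilon\rho$ shows that $v_0(\eta_0)=A^-(x)$. A minimal gallery from $A^-(x)$ to $w=A^+(x)$ crosses only hyperplanes through $x$.

Let $v^\pm$ be an $i$-pair in this gallery, with wall $H_{\alpha,j}$. Then $j<(y_0,\alpha)<j+1$, and $\nu=(v^-)^{-1}\eta_0$ satisfies
$$(\nu,\alpha_i)=j\ell-(\mu,\alpha)=-j .$$
Hence
$$z:=[v^-;\eta_0]-[v^+;\eta_0]=e^\nu\big([v^-]-t^j[v^+]\big).$$
Formula (3.4) gives $S_i^{B_0}z=tz$. By (6.2), $F_0([v;\eta_0])$ is constant along the gallery, which proves the claim.

**Step 2: crossing one wall.**

Put $(\beta,j)=(\beta_r,j_r)$, $R=R_{\beta,j}$ and $v=v_{r-1}(\eta)$. By Lemma 3.1,
$$X_{r-1}(\eta)=\sum_{c\ge0}F_r\big((1+R)R^{2c}[v;\eta]\big).\tag{6.3}$$

Let $y$ be a generic point of the common facet of $B_{r-1}$ and $B_r$, and put $p=(\bar\eta-y)/\ell$. The point $p$ lies on no $H_{\alpha,k}$ with $\alpha\ne\beta$. The alcove $v$ contains $p-\epsilon\beta$, and $v_r(\eta)$ contains $p+\epsilon\beta$.

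Define integers $m$ and $\sigma$ by
$$(\bar\eta,\beta)-j+m=\sigma\ell,\qquad 0\le m<\ell .$$
Then $\beta{\uparrow}v$ is the reflection of $v$ in $H_{\beta,\sigma}$, and $(\eta,\sigma\delta-\beta)=m-j$. If $v$ has no carry at $\beta$, it follows that
$$R[v;\eta]=[\beta{\uparrow}v;\eta'],\qquad \eta'=\eta+m(\beta-\sigma\delta),\qquad |\eta'|^2=|\eta|^2+2jm .$$

Suppose $m>0$. Then $p\in v$, so $v_r(\eta)=v$. The point $(\bar\eta'-y)/\ell$ is the mirror image of $p$ in $H_{\beta,\sigma}$, so $v_r(\eta')=\beta{\uparrow}v$.

Suppose $m=0$. Then $H_{\beta,\sigma}$ is a wall of $v$, and $v_r(\eta)=\beta{\uparrow}v=vs_i$ for some $i$. There is no carry, by Lemma 2.1, and $\eta'=\eta$. Moreover $(v^{-1}\eta,\alpha_i)=-j$, and $S_i^{B_r}[v]=t^{1-j}[v]$ by (3.4). Hence $S_i^{B_r}[v;\eta]=t[v;\eta]$, and $F_r([v;\eta])=0$ by (6.2).

In both cases,
$$F_r\big((1+R)[v;\eta]\big)=X_r(\eta)+\mathbf 1(m>0\text{ and $v$ has no carry at }\beta)\,X_r(\eta').\tag{6.4}$$
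These are exactly the choices allowed at step $r$ of a chain.

By (3.2), the terms with $c>0$ in (6.3) occur only when $\beta$ is simple. In that case
$$R^2[v;\eta]=[v_{r-1}(\eta'');\eta''],\qquad \bar\eta''=\bar\eta+\ell\beta,\qquad |\eta''|^2=|\eta|^2+2\ell j .$$
Translating $\bar\eta$ by an element of $\ell Q$ changes none of the residues $m$ and none of the carries, at this step or at later ones.

**Step 3: summation.**

The walls of the gallery with simple root are the $H_{\alpha_i,j}$ with $1\le i\le n$ and $1\le j\le b_i$. Iterating (6.3) and (6.4) therefore gives
$$X_0(\eta_0)=\sum_{\mathbf z}\ \sum_{(c_{ij})}X_N(\eta).$$
Here $\mathbf z$ runs over all chains, and the $c_{ij}$, for $1\le j\le b_i$, run over the nonnegative integers. The level $\ell$ weight $\eta$ is determined by
$$\bar\eta=\zeta_N+\ell\gamma,\qquad \gamma=\sum_{i,j}c_{ij}\alpha_i,\qquad |\eta|^2=|\mu|^2+2\ell\Big(h+E(\mathbf z)+\sum_{i,j}jc_{ij}\Big).$$

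We have $\mathcal R_{B_N}=1$ and $v:=v_N(\eta)=A^-(\zeta_N/\ell)+\gamma$. The closure of $v$ contains $\bar\eta/\ell$, so $v^{-1}\eta$ is dominant. By (6.1), $X_N(\eta)=1$ if $v^{-1}\eta=\Lambda$ and $v\preceq u$, and $X_N(\eta)=0$ otherwise.

The condition $v^{-1}\eta=\Lambda$ says that $\zeta_N\in W\lambda+\ell Q$ and $|\eta|^2=|\lambda|^2$. Equivalently, $\mathbf z\in\mathcal C(\mu,\lambda)$ and
$$h=\frac{|\lambda|^2-|\mu|^2}{2\ell}-E(\mathbf z)-\sum_{i,j}jc_{ij}.$$
By (1.2), the condition $v\preceq u$ says that $\sum_jc_{ij}\le a_i(\mathbf z)$ for every $i$.

Regard $c_{ij}$ as the multiplicity of the part $j$ in an $i$-th partition. This partition has at most $a_i(\mathbf z)$ parts, each at most $b_i$. The generating function of such partitions is the Gaussian binomial coefficient in the statement. Multiplying by $q^h$ and summing over $h$ proves Theorem 1. ∎

## 7. Proofs of Theorem 2 and Corollary 3

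*Proof of Theorem 2.* For $\lambda\in W\bar\Lambda+\ell Q$, the set $\mathcal C(\mu,\lambda)=\mathcal C(\mu,\bar\Lambda)$ is finite and independent of $\lambda$. We have $\gamma(v,u+\beta)=\gamma(v,u)+\beta$ for $\beta\in Q$, and there are finitely many alcoves modulo $Q$. Hence $a_i(\mathbf z)-(\lambda,\omega_i)/\ell$ is bounded as $\lambda$ varies.

All $(\omega_i,\omega_j)$ are positive, so $a_i(\mathbf z)\to\infty$ as $|\lambda|\to\infty$ in $P^+$. As $a\to\infty$, the polynomial $\left[\begin{smallmatrix}a+b\\ b\end{smallmatrix}\right]_q$ increases coefficientwise to $1/(q)_b$. Theorem 1 now gives (a). It also shows that each coefficient of the limit is the maximum over $\lambda$ of the corresponding coefficients.

The $\mathfrak g$-stable Demazure submodules of $V(\Lambda)$ are
$$D\Big(\ell,\lambda,-\frac{|\lambda|^2-|\bar\Lambda|^2}{2\ell}\Big),\qquad\lambda\in P^+\cap(W\bar\Lambda+\ell Q).$$
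So the coefficient of $q^m$ in the limit in (a) is $\max_{D\subset V(\Lambda)}[D:D(\ell+1,\mu,-m)]$. The $\mathfrak g$-stable Demazure submodules of $V(\xi-k\delta)$ are the $D(\ell+1,\mu,-m)$ with
$$\mu\in P^+\cap(W\bar\xi+(\ell+1)Q),\qquad m=k+\frac{|\mu|^2-|\bar\xi|^2}{2(\ell+1)} .$$
Substituting in (1.1) proves (b). ∎

*Proof of Corollary 3.* For $\ell=1$, the only chain is constant and has $E=0$. It lies in $\mathcal C(\mu,\lambda)$ exactly when $\lambda-\mu\in Q$. This gives (b).

For $\lambda-\mu\in Q$, Lemma 2.2(a) gives $\gamma(A^-(\mu),A+\lambda)=\lambda-\mu$, so $a_i=(\lambda-\mu,\omega_i)$. Part (a) follows from Theorem 1 and the identities
$$\begin{bmatrix}a+b\\ b\end{bmatrix}_{q^{-1}}=q^{-ab}\begin{bmatrix}a+b\\ b\end{bmatrix}_{q},\qquad \frac{|\lambda|^2-|\mu|^2}{2}-\sum_ia_ib_i=\frac12(\lambda+\mu_1,\lambda-\mu).\qquad∎$$
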